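\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A Short Proof of Aizenman's Theorem for OPUC]
{A Short Proof of Aizenman's Theorem for Orthogonal Polynomials on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simon showed that, for CMV matrices $\calC$ with strongly quasi-invariant random
Verblunsky coefficients, exponential decay of a fractional moment of
$[(\calC+e^{i\theta})(\calC-e^{i\theta})^{-1}]_{k\ell}$ forces exponential decay of
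$\bbE(\sup_n\abs{(\calC^n)_{k\ell}})$. We give a short proof, based on a pointwise
inequality inside the unit disk and one M\"obius change of variable. The rate of
decay in the conclusion is the same as in the hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This note concerns localization for orthogonal polynomials on the unit circle
(OPUC) with random Verblunsky coefficients; \cite{OPUC} is a general reference.
For discrete Schr\"odinger operators, Aizenman \cite{Aiz} proved that the fractional
moment bounds of Aizenman--Molchanov \cite{AM} imply dynamical localization.
Simon \cite{Si} proved the corresponding theorem for OPUC. We give a
simpler proof of Simon's theorem.

We first fix notation. For $a$ in the unit disk $\bbD$, put
\[
\Theta(a)=\begin{pmatrix}\bar a&\rho\\ \rho&-a\end{pmatrix},\qquad
\rho=(1-\abs{a}^2)^{1/2}.
\]
The CMV matrix \cite{CMV} of $\alpha=\{\alpha_j\}_{j=0}^\infty\in\bbD^\infty$ is the
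unitary $\calC(\alpha)=\calL\calM$ on $\ell^2(\{0,1,\dots\})$, where
\[
\calL=\Theta(\alpha_0)\oplus\Theta(\alpha_2)\oplus\cdots,\qquad
\calM=1\oplus\Theta(\alpha_1)\oplus\Theta(\alpha_3)\oplus\cdots.
\]
Thus $\Theta(\alpha_j)$ acts on the sites $j$ and $j+1$. For $z\in\bbD$, let
$F(z)=(\calC+z)(\calC-z)^{-1}$.

We use two classical facts about Hardy spaces \cite[Chapters~1--3]{Duren}. An
analytic function on $\bbD$ with positive real part lies in $H^p$ for $0<p<1$; by
polarization, so does each matrix element $F_{k\ell}$. Also, every $h\in H^p$ has radial
limits almost everywhere, and
\begin{equation}\label{hardy}
\int_0^{2\pi}\abs{h(re^{i\theta})}^p\,\frac{d\theta}{2\pi}\le
\int_0^{2\pi}\abs{h(e^{i\theta})}^p\,\frac{d\theta}{2\pi},\qquad 0\le r<1.
\end{equation}

Now let $\alpha$ be random, with law $\Gamma$. For $k\ge0$ and
$\lambda\in\partial\bbD$, let $T_{k,\lambda}$ multiply $\alpha_j$ by $\lambda$ for all
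$j\ge k$ and leave the other coefficients alone. As in \cite{Si}, $\Gamma$ is
\emph{strongly quasi-invariant} if the images of $\Gamma$ under the maps
$T_{k,\lambda}$ have densities with respect to $\Gamma$ that are bounded by a
single constant $K$. Necessarily $K\ge1$, and one can take $K=1$ for independent,
rotation invariant coefficients. Since $T_{k,\lambda}^{-1}=T_{k,\bar\lambda}$,
every measurable $f\ge0$ then satisfies
\begin{equation}\label{quasi}
K^{-1}\,\bbE(f)\le\bbE(f\circ T_{k,\lambda})\le K\,\bbE(f).
\end{equation}

\begin{theorem}\label{T1.1}
Let $\Gamma$ be strongly quasi-invariant, let $0<p<1$, and set
\[
I_{k\ell}=\bbE\biggl(\int_0^{2\pi}\abs{F_{k\ell}(e^{i\theta})}^p\,
\frac{d\theta}{2\pi}\biggr).
\]
Then, for all $k,\ell\ge0$,
\begin{equation}\label{main}
\bbE\Bigl(\,\sup_{n\in\bbZ}\,\abs{(\calC^n)_{k\ell}}\Bigr)\le K^2(I_{k\ell}+I_{\ell k}).
\end{equation}
In particular, if $\kappa_1>0$ and
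\begin{equation}\label{FM}
I_{k\ell}\le C_1e^{-\kappa_1\abs{k-\ell}}\qquad\text{for all }k,\ell,
\end{equation}
then, with $C_2=2K^2C_1$ and $\kappa_2=\kappa_1$,
\begin{equation}\label{DL}
\bbE\Bigl(\,\sup_{n\in\bbZ}\,\abs{(\calC^n)_{k\ell}}\Bigr)\le
C_2e^{-\kappa_2\abs{k-\ell}}\qquad\text{for all }k,\ell.
\end{equation}
\end{theorem}

{\it Remarks.} 1. That \eqref{FM} implies \eqref{DL} for some $C_2$ and
$\kappa_2>0$ is Theorem~1.1 of \cite{Si}. The method there yields
$\kappa_2=\kappa_1/(2-p)$.

\smallskip
2. The bound \eqref{main} assumes no decay, and its constant does not depend on $p$.

\smallskip
Three methods are in use for results of this kind. Simon, following
\cite{Aiz} and del Rio et al.~\cite{DJLS}, works on the unit circle. He obtains pure
point spectrum from the Simon--Wolff criterion \cite{SW}, expresses the
eigenfunctions through boundary values of the resolvent, and applies spectral
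averaging. The second method, due to Graf \cite{Graf} and carried over to unitary
Anderson models by Hamza--Joye--Stolz \cite{HJS}, stays off the spectrum. It bounds
second moments of the resolvent by fractional moments, writes the Poisson kernel
as a product of two resolvents, and sums over the intermediate site. The third
method estimates interpolated eigenfunction correlators in finite volume and then
passes to a limit; see Aizenman et al.~\cite{ASFH} and Aizenman--Warzel
\cite[Chapter~7]{AW}, and, for unitaries, Joye--Schaefer--Warzel \cite{JSW}. The
last two methods are compared in \cite{Stolz}.

Our proof needs no eigenfunctions, second moment estimate, sum over sites, or
finite volume approximation. The powers of $\calC$ are read off from the
Fourier coefficients of the positive operator $P=\frac12(F+F^*)$. We bound
$\abs{P_{k\ell}}$ by a $p$-th power of off-diagonal entries of $F$ times a $(1-p)$-th
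power of diagonal entries of $P$. A diagonal factor then disappears exactly when
one averages over a rank one perturbation.

Several of the ingredients are borrowed. Averaging over rank one perturbations is
Aizenman's idea, and the Poisson kernel is used as in \cite{Graf,HJS}. The inequality
\eqref{interp} below is a pointwise form of the correlator interpolation of
\cite{ASFH,AW}. Proposition~\ref{P2.1} is a counterpart, inside the disk, of the real energy
averaging formula in \cite[Chapter~7]{AW}, which also leads to a bound linear in the
fractional moments. The rank one formulas \eqref{rankone} and
Proposition~\ref{P3.1} are essentially in \cite{Si}, and we reprove them. Our
contribution is to do both the interpolation and the averaging at a fixed
$z\in\bbD$, where each takes a few lines.

Section~\ref{s2} contains the averaging identity, and Section~\ref{s3} identifies
$T_{k,\lambda}$ with a rank one perturbation. Theorem~\ref{T1.1} is proved in
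Section~\ref{s4}. Section~\ref{s5} records two by-products.

\section{An Averaging Identity for Unitaries}\label{s2}

Let $U$ be any unitary on $\ell^2(\{0,1,\dots\})$, and fix $z\in\bbD$ and sites
$k\ne\ell$. Define
\[
G=(1-zU^{-1})^{-1},\qquad F=(U+z)(U-z)^{-1}=2G-1,
\]
and
\begin{equation}\label{PS}
P=\tfrac12(F+F^*)=(1-\abs{z}^2)\,GG^*,\qquad
S=\tfrac12\bigl(\abs{F_{k\ell}}+\abs{F_{\ell k}}\bigr).
\end{equation}
Note that $P$ is strictly positive. Let $\Pi$ be the projection onto the basis vector
$\delta_k$, and for $\lambda\in\partial\bbD$ put
\[
\Delta=\Delta_k(\lambda)=1+(\lambda-1)\Pi.
\]
A superscript $\lambda$ means that $U$ is replaced by $U\Delta$. We write $dm$
for normalized arc length on $\partial\bbD$.

\begin{proposition}\label{P2.1}
For $0<p<1$,
\begin{equation}\label{avg}
\int(S^\lambda)^p\,(P^\lambda_{kk})^{1-p}\,dm(\lambda)=\int(S^\lambda)^p\,dm(\lambda).
\end{equation}
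\end{proposition}

\begin{proof}
Since $2\Real G_{kk}-1=P_{kk}>0$, the number $b=1-1/G_{kk}$ lies in $\bbD$. We have
$G^\lambda=H\Delta$, where $H=(\Delta-zU^{-1})^{-1}$. Since
$H^{-1}=G^{-1}+(\lambda-1)\Pi$,
\[
G=H+(\lambda-1)G\Pi H=H+(\lambda-1)H\Pi G.
\]
Hence row $k$ and column $k$ of $H$ are those of $G$ divided by
$1+(\lambda-1)G_{kk}=(\lambda-b)/(1-b)$. In particular,
$G^\lambda_{kk}=\lambda/(\lambda-b)$, and
\begin{equation}\label{rankone}
S^\lambda=\frac{\abs{1-b}\,S}{\abs{\lambda-b}},\qquad
P^\lambda_{kk}=\frac{1-\abs{b}^2}{\abs{\lambda-b}^2}=:w(\lambda).
\end{equation}
The M\"obius map $\lambda\mapsto\zeta=(b-\lambda)/(1-\bar b\lambda)$ is a bijection of
$\partial\bbD$ with
\[
dm(\zeta)=w(\lambda)\,dm(\lambda),\qquad \abs{\zeta-b}=w(\lambda)\abs{\lambda-b}.
\]
Therefore
\[
\int\frac{dm(\zeta)}{\abs{\zeta-b}^p}
=\int\frac{w(\lambda)^{1-p}}{\abs{\lambda-b}^p}\,dm(\lambda).
\]
Multiplying by $(\abs{1-b}\,S)^p$ gives \eqref{avg}.
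\end{proof}

\section{Rotating the Tail of a CMV Matrix}\label{s3}

The CMV structure enters only through the next result, which is Theorem~5.1 of
\cite{Si} without the explicit formula for the conjugating matrix.

\begin{proposition}\label{P3.1}
For each $k\ge0$ and $\lambda\in\partial\bbD$, there is a diagonal unitary $W$ with
\[
\calC(T_{k,\bar\lambda}\alpha)=W\,\calC(\alpha)\Delta_k(\lambda)\,W^{-1}.
\]
\end{proposition}

\begin{proof}
Let $A$ and $B$ be the diagonal matrices equal to $\lambda$ at the sites $k,k+2,\dots$ and
$k+1,k+3,\dots$, respectively, and to $1$ elsewhere. Of $\calL$ and $\calM$, let $X$ be
the one that contains $\Theta(\alpha_k)$, and let $Y$ be the other. A prime means
that $\alpha$ is replaced by $T_{k,\bar\lambda}\alpha$. Applying
\[
\Theta(\bar\lambda a)=\diag(\lambda,1)\,\Theta(a)\,\diag(1,\bar\lambda)
=\diag(1,\bar\lambda)\,\Theta(a)\,\diag(\lambda,1)
\]
to each block $\Theta(\alpha_j)$ with $j\ge k$, we get
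\[
X'=AXB^{-1}=B^{-1}XA,\qquad Y'=BY(\Delta A^{-1})=(\Delta A^{-1})YB.
\]
If $k$ is even, then $\calC'=X'Y'=A\,\calC\Delta\,A^{-1}$, so $W=A$ works. If $k$ is odd,
then $\calC'=Y'X'=\Delta A^{-1}\calC A$, so $W=\Delta A^{-1}$ works.
\end{proof}

\section{Proof of Theorem~\ref{T1.1}}\label{s4}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
If $k=\ell$, the left side of \eqref{main} is $1$, while
$I_{kk}\ge\abs{F_{kk}(0)}^p=1$ by \eqref{hardy}. So let $k\ne\ell$, fix $z\in\bbD$, and
use the notation \eqref{PS} with $U=\calC(\alpha)$.

We have $\abs{P_{k\ell}}\le S$ by definition, and
$\abs{P_{k\ell}}\le(P_{kk}P_{\ell\ell})^{1/2}$ because $P$ is positive. Hence
\begin{equation}\label{interp}
\abs{P_{k\ell}}\le S^p(P_{kk}P_{\ell\ell})^{(1-p)/2}
\le\tfrac12\bigl(S^pP_{kk}^{1-p}+S^pP_{\ell\ell}^{1-p}\bigr).
\end{equation}
Conjugation by a diagonal unitary does not change $S$ or $P_{kk}$. So, by
Proposition~\ref{P3.1}, composing these two functions of $\alpha$ with
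$T_{k,\bar\lambda}$ turns them into $S^\lambda$ and $P^\lambda_{kk}$. Using
\eqref{quasi}, then \eqref{avg}, then \eqref{quasi} again,
\begin{align*}
\bbE\bigl(S^pP_{kk}^{1-p}\bigr)
&\le K\,\bbE\int(S^\lambda)^p(P^\lambda_{kk})^{1-p}\,dm(\lambda)\\
&=K\,\bbE\int(S^\lambda)^p\,dm(\lambda)\le K^2\,\bbE(S^p).
\end{align*}
Since $S$ is symmetric in $k$ and $\ell$, the same bound holds with $P_{\ell\ell}$ in
place of $P_{kk}$. Thus \eqref{interp} gives, for every $z\in\bbD$,
\[
\bbE\bigl(\abs{P_{k\ell}(z)}\bigr)\le K^2\,\bbE(S^p)
\le K^2\,\bbE\bigl(\abs{F_{k\ell}(z)}^p+\abs{F_{\ell k}(z)}^p\bigr).
\]
Integrate over the circle $\abs{z}=r$ and use \eqref{hardy}:
\begin{equation}\label{L1}
\bbE\biggl(\int_0^{2\pi}\abs{P_{k\ell}(re^{i\theta})}\,\frac{d\theta}{2\pi}\biggr)
\le K^2(I_{k\ell}+I_{\ell k}),\qquad 0\le r<1.
\end{equation}

Finally, expanding $G$ in a geometric series gives
$P(re^{i\theta})=\sum_{n\in\bbZ}r^{\abs{n}}e^{in\theta}\calC^{-n}$. So, for every
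$n\in\bbZ$,
\[
r^{\abs{n}}\abs{(\calC^n)_{k\ell}}\le
\int_0^{2\pi}\abs{P_{k\ell}(re^{i\theta})}\,\frac{d\theta}{2\pi}.
\]
By \eqref{L1}, $\bbE(\sup_n r^{\abs{n}}\abs{(\calC^n)_{k\ell}})\le
K^2(I_{k\ell}+I_{\ell k})$. Letting $r\uparrow1$, we obtain \eqref{main} by monotone
convergence.
\end{proof}

\section{Remarks}\label{s5}

Neither of the following is needed for Theorem~\ref{T1.1}.

\smallskip
1. Let $\nu_{k\ell}$ be the complex spectral measure with
$(\calC^n)_{k\ell}=\int e^{in\theta}\,d\nu_{k\ell}(\theta)$. Its Poisson integral is
$P_{k\ell}$, so its total variation obeys
\begin{equation}\label{TV}
\|\nu_{k\ell}\|\le\liminf_{r\uparrow1}\int_0^{2\pi}\abs{P_{k\ell}(re^{i\theta})}\,
\frac{d\theta}{2\pi}.
\end{equation}
By \eqref{L1}, Fatou's lemma, and $\|\nu_{kk}\|=1$, the bound \eqref{main} remains true
with the supremum taken over $\abs{f(\calC)_{k\ell}}$ for all Borel functions $f$ with
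$\abs{f}\le1$.

\smallskip
2. Simon \cite[Section~7]{Si} asks whether \eqref{DL} implies \eqref{FM}. It does, for
any $\Gamma$. Let $a_{kj}=\sup_n\abs{(\calC^n)_{kj}}\le1$. By Parseval's identity,
$(1-r^2)\int\abs{G_{kj}(re^{i\theta})}^2\,\frac{d\theta}{2\pi}\le a_{kj}^2$. Since
$P=(1-r^2)GG^*$, the Schwarz inequality and \eqref{TV} give
$\|\nu_{k\ell}\|\le\sum_ja_{kj}a_{\ell j}$. Kolmogorov's theorem
\cite[Section~4.2]{Duren}, applied to the four positive parts of $\nu_{k\ell}$, gives
$\int\abs{F_{k\ell}(e^{i\theta})}^p\,\frac{d\theta}{2\pi}\le c_p\|\nu_{k\ell}\|^p$ with
$c_p$ depending only on $p\in(0,1)$. By the Jensen and Schwarz inequalities and
$a_{kj}^2\le a_{kj}$,
\[
I_{k\ell}\le c_p\Bigl(\sum_j\bbE(a_{kj})^{1/2}\,\bbE(a_{\ell j})^{1/2}\Bigr)^p.
\]
So \eqref{DL} implies \eqref{FM} for every $\kappa_1<p\kappa_2/2$. For selfadjoint
operators, the passage from eigenfunction correlators back to fractional moments is
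known; see \cite[Chapter~7]{AW}.

\begin{thebibliography}{99}

\bibitem{Aiz} M.~Aizenman, \emph{Localization at weak disorder: some elementary bounds},
Rev. Math. Phys. \textbf{6} (1994), 1163--1182.

\bibitem{AM} M.~Aizenman and S.~Molchanov, \emph{Localization at large disorder and at
extreme energies: an elementary derivation}, Comm. Math. Phys. \textbf{157} (1993),
245--278.

\bibitem{ASFH} M.~Aizenman, J.~H.~Schenker, R.~M.~Friedrich, and D.~Hundertmark,
\emph{Finite-volume fractional-moment criteria for Anderson localization}, Comm. Math.
Phys. \textbf{224} (2001), 219--253.

\bibitem{AW} M.~Aizenman and S.~Warzel, \emph{Random Operators: Disorder Effects on
Quantum Spectra and Dynamics}, Grad. Stud. Math. 168, Amer. Math. Soc., Providence, RI,
2015.

\bibitem{CMV} M.~J.~Cantero, L.~Moral, and L.~Vel\'azquez, \emph{Five-diagonal matrices
and zeros of orthogonal polynomials on the unit circle}, Linear Algebra Appl.
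\textbf{362} (2003), 29--56.

\bibitem{DJLS} R.~del Rio, S.~Jitomirskaya, Y.~Last, and B.~Simon, \emph{Operators with
singular continuous spectrum, IV. Hausdorff dimensions, rank one perturbations, and
localization}, J. Anal. Math. \textbf{69} (1996), 153--200.

\bibitem{Duren} P.~L.~Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New York,
1970.

\bibitem{Graf} G.~M.~Graf, \emph{Anderson localization and the space-time characteristic
of continuum states}, J. Stat. Phys. \textbf{75} (1994), 337--346.

\bibitem{HJS} E.~Hamza, A.~Joye, and G.~Stolz, \emph{Dynamical localization for unitary
Anderson models}, Math. Phys. Anal. Geom. \textbf{12} (2009), 381--444; arXiv:0903.0028.

\bibitem{JSW} A.~Joye, A.~Schaefer, and S.~Warzel, \emph{Dynamical localization for
general scattering quantum walks}, preprint (2026), arXiv:2602.12760.

\bibitem{OPUC} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Parts 1 and 2},
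Amer. Math. Soc. Colloq. Publ. 54, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Si} B.~Simon, \emph{Aizenman's theorem for orthogonal polynomials on the unit
circle}, Constr. Approx. \textbf{23} (2006), 229--240; arXiv:math/0411388.

\bibitem{SW} B.~Simon and T.~Wolff, \emph{Singular continuous spectrum under rank one
perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math.
\textbf{39} (1986), 75--90.

\bibitem{Stolz} G.~Stolz, \emph{An introduction to the mathematics of Anderson
localization}, Contemp. Math. \textbf{552} (2011), 71--108; arXiv:1104.2317.

\end{thebibliography}

\end{document}
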